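\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theoremn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\quot}{/\hspace{-1.2mm}/}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title[Effective cycles on moduli spaces of points on the line]{Effective cycles on moduli spaces of configurations of points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cones of effective cycles of the GIT quotient $(\P^1)^n\quot PGL(2)$ with the symmetric polarization. For every $k$, we prove that the cone of effective $k$-cycles is generated by boundary strata once $n$ is large enough, and for $n$ odd we find all its extremal rays. We also show that boundary strata do not generate this cone when $\sqrt{2n}+C\leq k\leq n-C$, for a constant $C$.
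\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper is about the subvarieties of the $m$-dimensional GIT quotient $\Sigma_m=(\P^1)^{n}\quot PGL(2)$, where $n=m+3$ and all the points have the same weight. The ground field is algebraically closed of any characteristic. We write $\Eff_k(\Sigma_m)$ for the cone spanned by the $k$-dimensional subvarieties in the Chow group $A_k(\Sigma_m)_{\mathbb R}$.

A partition of $\{1,\dots,n\}$ into $k+3$ blocks of size less than $n/2$ defines a $k$-dimensional \emph{boundary stratum} of $\Sigma_m$, on which the points of each block coincide. For example, the $1$-dimensional strata of the quintic del Pezzo surface $\Sigma_2$ are its ten lines, and they generate its Mori cone.

Fulton asked whether boundary strata generate the effective cones of $\cM_{0,n}$ in every dimension; see \cite[Section 7]{GKM02} and \cite[Section 3]{HK00}, where GIT quotients are also discussed. The answer is negative for divisors, by Keel and Vermeire \cite{Ve02}. The case of curves is the F-conjecture, which V.~Alexeev has just disproved \cite{Al26a,Al26b}.

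GIT quotients behave better. M.~Bolognesi and A.~Massarenti proved that strata generate $\Eff_1(\Sigma_m)$ \cite[Theorem 1]{BM21}, and D.~Ricci treated curves and divisors for all weights without strictly semistable points \cite[Theorem 1.2]{Ri26}. These results belong to Mori theory, which does not describe cycles of intermediate dimension. For the blow-up of $\P^m$ at $m+2$ general points all the effective cones are known, by I.~Coskun, J.~Lesieutre and J.~C.~Ottem \cite{CLO16}. However, the small modification leading from it to $\Sigma_m$ changes the intermediate Chow groups.

Our main result extends the theorem of Bolognesi and Massarenti to cycles of any fixed dimension. For $n$ odd, call a stratum \emph{toric} if its partition consists of two blocks and $k+1$ singletons. If $2k\leq m$ the two blocks cannot collide, so the stratum is a toric variety $(\P^1)^{k+1}\quot\mathbb G_m$.

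\begin{theoremn}\label{A}
For every $k\geq1$ there is an integer $m_0(k)$ such that, for all $m\geq m_0(k)$, the cone $\Eff_k(\Sigma_m)$ is generated by the classes of the $k$-dimensional boundary strata. In particular it is closed and rational polyhedral.

If moreover $m=2g$ is even, the extremal rays of $\Eff_k(\Sigma_m)$ are exactly the rays spanned by the toric strata. Their number is
$$\binom{2g+3}{g+1}+\frac12\binom{2g+3}{k+1}\sum_{a=g+2-k}^{g}\binom{2g+2-k}{a}.$$
\end{theoremn}

For $k=1$ the sum is empty, and we recover the rays found in \cite{BM21}. For $k=2$ the extremal rays are spanned by planes and by del Pezzo surfaces of degree six. The second result shows that a lower bound on $m$ cannot be avoided.

\begin{theoremn}\label{B}
There is a constant $C$, depending only on the characteristic, such that $\Eff_k(\Sigma_m)$ is not generated by boundary strata whenever
$$\sqrt{2m}+C\leq k\leq m-C.$$
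In positive characteristic this holds for $\sqrt{2m}+C\leq k\leq m-2$.
\end{theoremn}

In characteristic zero Theorem \ref{B} uses Alexeev's counterexample \cite{Al26a}. Nothing else in the paper depends on it.

Theorem \ref{B} forces $m_0(k)\geq k^2/2-O(k)$. We expect that $m_0(k)=O(k^2)$ is possible, but we do not prove this: our argument is effective, but gives an enormous value of $m_0(k)$.

To prove Theorem \ref{A} we use torus localization to turn a linear form on $A_k(\Sigma_m)$ into a function on the vertices of a cube. The form is non-negative on toric strata exactly when the differences of order $k+1$ of this function are non-negative. On a subvariety where many points coincide, we prove non-negativity by induction on $k$. On the other subvarieties, we approximate the function by a positive combination of degrees on auxiliary GIT quotients.

\subsection*{Plan of the paper}
Section \ref{pre} sets up the dictionary between cycles and functions. Section \ref{est} contains two estimates on degrees. We prove the main positivity statement in Section \ref{pos}, and deduce Theorem \ref{A} in Section \ref{cone}. Section \ref{neg} proves Theorem \ref{B}.

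\section{Invariant cycles on $(\P^1)^n$}\label{pre}
Let $G=PGL(2)$, let $\Aff\subset G$ be the stabilizer of $\infty$, and let $T$ be the torus fixing $0$ and $\infty$. We write $[n]=\{1,\dots,n\}$ and denote by $p_i$ the coordinates of $(\P^1)^n$. Subvarieties are irreducible. The \emph{clusters} of a subvariety are the classes of indices whose coordinates agree identically on it. For a partition $P$ of $[n]$, the diagonal $\Delta_P$ is the locus where the coordinates in each block agree. We abbreviate $J\cup\{l\}$ to $J+l$ and $J\setminus\{i\}$ to $J-i$, and we put $s_+=\max(s,0)$.

\subsection{Cycles and functions on the cube}
A $T$-fixed point is given by the set $I\subset[n]$ of its coordinates equal to $\infty$. Define functions of $I$ by
$$x_i(I)=\begin{cases}0&i\in I\\1&i\notin I\end{cases},\qquad z_i=x_i-\frac12,\qquad H=\sum_iz_i=\frac n2-|I|.$$
Every real function $F$ of $I$ is a unique multilinear polynomial in the $x_i$. Its partial derivatives are
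$$\partial_KF(I)=\sum_{K'\subset K}(-1)^{|K'|}F(I\cup K')\qquad (I\cap K=\emptyset).$$

Let $U$ be a $T$-invariant cycle of dimension $d$. Restrict its equivariant class to the fixed points and set the equivariant parameter equal to $1$. This gives a function $[U]$, and we put
$$\pr UF=\sum_I(-1)^{|I|}[U](I)F(I).$$
This is the localization formula for the integral of $F$ over $U$. The following properties are standard \cite{Br97,EG98a,EG98b}; see \cite{ST18} for a detailed study of the classes $[\Delta_P]$.

\begin{itemize}
\item[(P1)] The number $\pr UF$ depends only on the values of $F$ at the fixed points lying on $U$. It vanishes if $\deg F<d$.
\item[(P2)] The divisors $\{p_i=0\}$, $\{p_i=\infty\}$, $\{p_i=p_j\}$ have classes $x_i$, $x_i-1$, $z_i+z_j$. If such a divisor $D$ meets $U$ properly, then $\pr{U\cdot D}F=\pr U{[D]F}$.
\item[(P3)] If $\pi$ forgets coordinates, repeats coordinates, or inserts coordinates equal to $\infty$, then $\pr{\pi_*U}F=\pr U{F\circ\pi}$. In particular
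$$\pr{\Delta_P}F=\sum_{j\geq0}\ \sum_{i_1<\dots<i_j}(-1)^jF(P_{i_1}\cup\dots\cup P_{i_j}).$$
\item[(P4)] A \emph{face} $(K,I)$ is the subvariety where the coordinates in $K$ are free, those in $I$ equal $\infty$, and the others equal $0$. Its \emph{depth} is $|I|$, and its pairing with $F$ is $\partial_KF(I)$. If $U$ is effective, it degenerates under $T^n$ to a sum of faces with the same equivariant class.
\end{itemize}

For $U$ effective, let $\deg U$ be the number of faces in (P4). It is the degree of $U$ with respect to $\mathcal O(1,\dots,1)$, divided by $d!$.

Let $\beta^e_j(I)$ be the coefficient of $y^j$ in $y^{|I|}/(1-y)^{e+1}$. It vanishes for $|I|>j$, and agrees with a polynomial of degree $e$ for $|I|\leq j+e$. Moreover $\partial_l\beta^e_j=\beta_j^{e-1}$, and $\beta_j^{-1}$ is the indicator of $|I|=j$. Hence the number of faces of depth $j$ in (P4) is $c_j(U)=\pr U{\beta_j^{d-1}}$. The binomial identities $(j-|I|)\beta_j^{d-2}=(d-1)\beta_{j-1}^{d-1}$ and $\beta_j^{d-2}=\beta_j^{d-1}-\beta_{j-1}^{d-1}$ give, for every $\lambda$,
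\begin{equation}\label{rec}
\pr U{(\lambda-|I|)\beta_j^{d-2}}=(\lambda-j)\bigl(c_j(U)-c_{j-1}(U)\bigr)+(d-1)c_{j-1}(U).
\end{equation}

\subsection{Linear forms on the Chow groups of $\Sigma_m$}
The stable locus in $(\P^1)^n$ is a $G$-torsor over $\Sigma_m$ if $n$ is odd, and over the complement of finitely many points if $n$ is even. So for $k\geq1$ a $k$-dimensional subvariety $S\subset\Sigma_m$ corresponds to a $G$-invariant subvariety $Z_S\subset(\P^1)^n$ of dimension $k+3$, whose clusters have size less than $n/2$.

Call $F$ \emph{admissible} if it vanishes for $|I|\geq n/2$ and agrees with a polynomial of degree at most $k+1$ for $|I|\leq n/2$. Let $\chi$ be the indicator of $|I|<n/2$.

\begin{Lemma}\label{forms}
If $F$ is admissible, then $S\mapsto\pr{Z_S}F$ defines a linear form on $A_k(\Sigma_m)_{\mathbb R}$. If $n$ is odd, every linear form on $A_k(\Sigma_m)_{\mathbb R}$ is the intersection with a homogeneous polynomial $q$ of degree $k$ in the $z_i$, and
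\begin{equation}\label{int}
S\cdot q=-\tfrac12\pr{Z_S}{q\chi}.
\end{equation}
\end{Lemma}
\begin{proof}
The group $A_k(\Sigma_m)$ is the quotient of $A^G_{k+3}((\P^1)^n)$ by the classes supported on the diagonals where the points of a set $A$ with $|A|\geq n/2$ coincide. Let $f$ be the polynomial agreeing with $F$, and let $a\in A$. At the fixed points of such a diagonal $F=x_af$, which has degree less than $k+3$. So these classes pair to zero with $F$.

Let $n$ be odd. The class $z_i$ is half the tangent class of the $i$-th factor. These classes generate $A_G^*((\P^1)^n)_{\mathbb Q}$, hence also $A^*(\Sigma_m)_{\mathbb Q}$. Rational and numerical equivalence agree on $\cM_{0,n}$ \cite{Ke92}. So they agree on $\Sigma_m$, which is the smooth target of a birational morphism from $\cM_{0,n}$. This proves the second assertion.

The first paragraph now applies to $k=0$ as well, so it suffices to check (\ref{int}) for a point. For a stable partition $P$ with three blocks, $\pr{\Delta_P}\chi=1-3=-2$.
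\end{proof}

Formula (\ref{int}) is an instance of the Jeffrey--Kirwan residue formula \cite{JK95}. The class $H$ is ample on $\Sigma_m$.

\section{Degrees of invariant subvarieties}\label{est}

\begin{Definition}
Let $k\geq0$, $W\geq1$ and $r$ be integers. A function $F$ on the subsets of $[n]$ has \emph{type} $(k,r,W)$ if it vanishes for $|I|\geq r$ and agrees with a polynomial $q$ of degree at most $k$ for $|I|\leq r-W$. It is \emph{centered} if $|r-n/2|\leq W$. For $|J|=k$ we put
$$\widehat F(J)=\partial_JF(\emptyset),\qquad \|F\|=\max_{|J|=k}\ \max_I|\partial_JF(I)|.$$
\end{Definition}

If $r\geq W+k$, the numbers $\widehat F(J)$ are the coefficients of degree $k$ of $q$. In this section $k\geq1$, and we show that these coefficients control the pairing with an invariant subvariety without large clusters.

\subsection{Subvarieties invariant under the affine group}

\begin{Lemma}\label{upper}
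Given $k$ and $\delta>0$ there is a constant $C$ with the following property. Let $N$ be large in terms of $k,\delta,W$, and let $r\geq\delta N$. Let $V\subset(\P^1)^N$ be an $\Aff$-invariant subvariety of dimension $k+2$ meeting $\mathbb A^N$, whose clusters have size at most $N-r-\delta N$. Then every $E$ of type $(k,r,W)$ satisfies
$$|\pr VE|\leq C\Bigl(\max|\widehat E|+\frac WN\|E\|\Bigr)\frac{\deg V}{N^2}.$$
\end{Lemma}
\begin{proof}
Implied constants depend only on $k$ and $\delta$. Let $U$ be a $T$-invariant subvariety. Denote by $u_0$ and $u_\infty$ the numbers of coordinates identically equal to $0$ and to $\infty$ on $U$. For $\alpha\in\{0,\infty\}$, let $U^\alpha$ be the sum of the cycles $U\cdot\{p_l=\alpha\}$ over the non-constant coordinates. These are effective cycles of degree $\dim U\cdot\deg U$, and
$$[U^0]=(N-u_0-|I|)[U],\qquad [U^\infty]=(u_\infty-|I|)[U].$$
In particular
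\begin{equation}\label{diff}
(N-u_0-u_\infty)\pr UE=\pr{U^0-U^\infty}E.
\end{equation}
We extend the two operations to cycles by linearity.

The components of $V^\infty$ are $\Aff$-invariant, so they have $u_0=0$. Those with $u_\infty\geq r$ pair to zero with $E$. A component of $V\cap\{p_l=0\}$ is not invariant under translations, so its translates are dense in $V$. Hence it has $u_\infty=0$, and $u_0$ is the size of the cluster of $l$. So every relevant component has $N-u_0-u_\infty\geq\delta N$. Applying (\ref{diff}) twice, we get
\begin{equation}\label{four}
|\pr VE|\leq\frac1{\delta N^2}\sum_{(J,I)}|\partial_JE(I)|,
\end{equation}
where $(J,I)$ runs over the faces of the four $k$-cycles $V^{\alpha\alpha'}$. There are $O(\deg V)$ such faces. A face of depth at least $r$ contributes $0$, and a face of depth at most $r-W-k$ contributes $|\widehat E(J)|$. It remains to prove
\begin{equation}\label{band}
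c_j(V^{\alpha\alpha'})=O(\deg V/N)\qquad\text{for } \delta N/2\leq j\leq r.
\end{equation}

Let $U$ be a component of $V^0$ or $V^\infty$, and write $c_j=c_j(U)$. By (\ref{rec}),
\begin{align*}
c_j(U^0)&=(N-u_0-j)(c_j-c_{j-1})+kc_{j-1},\\
c_j(U^\infty)&=(u_\infty-j)(c_j-c_{j-1})+kc_{j-1}.
\end{align*}
Both numbers are non-negative. Since $u_0\leq N-r-\delta N$, the first formula gives
$$c_j\geq\Bigl(1-\frac{2k}{\delta N}\Bigr)c_{j-1}\qquad\text{for }j\leq r+\delta N/2.$$
As $\sum c_j=\deg U$, it follows that $c_j=O(\deg U/N)$ for $j\leq r$. Inserting the same inequality in the second formula gives $c_j(U^\infty)=O(c_{j-1})$ for $u_\infty\leq j\leq r$, while $c_j(U^\infty)=0$ for $j<u_\infty$. This proves (\ref{band}) for $V^{0\infty}$ and $V^{\infty\infty}$. It also proves it for $V^{\infty0}$, which has the same class $-|I|(N-|I|)[V]$ as $V^{0\infty}$.

Finally, if $U$ is a component of $V^0$, then $u_\infty=0$ and the second formula gives $c_j-c_{j-1}\leq kc_{j-1}/j$. So $c_j(U^0)=O(c_{j-1})$ for $\delta N/2\leq j\leq r$, which proves (\ref{band}) for $V^{00}$.
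\end{proof}

\subsection{Subvarieties invariant under $PGL(2)$}
Let $Z\subset(\P^1)^n$ be a $G$-invariant subvariety of dimension $k+3$, and let $a$ belong to a cluster $A$. The fiber $V_a=Z\cap\{p_a=\infty\}$ is an $\Aff$-invariant subvariety of dimension $k+2$. We regard it inside $(\P^1)^{n-|A|}$, where it meets the affine space. Note that
\begin{equation}\label{degs}
\sum_a\deg V_a=(k+3)\deg Z.
\end{equation}

Let $F$ be centered of type $(k,r,W)$, with polynomial $q$, and let $n$ be large. Put $F^*(I)=(-1)^k(q-F)(I^c)$. For $|J|=k$ and $|K|=k+1$ we have
\begin{equation}\label{star}
\partial_JF^*(I)=\widehat F(J)-\partial_JF((I\cup J)^c),\qquad\partial_KF^*(I)=\partial_KF((I\cup K)^c).
\end{equation}
The function $F+F^*$ has type $(k,r',4W)$ with $n/2\leq r'\leq n/2+2W$.

The inversion $p\mapsto1/p$ exchanges $V_a$ and $Z\cap\{p_a=0\}$. It replaces $I$ by $I^c$, and multiplies the pairing with a $d$-cycle by $(-1)^d$. So $1=x_a-(x_a-1)$ and $\pr{V_a}{q(I^c)}=0$ give
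\begin{equation}\label{ZV}
\pr ZF=-\pr{V_a}{F+F^*}.
\end{equation}
If $n$ is odd and $F=q\chi$ is as in (\ref{int}), then $F^*=F$, and hence $S\cdot q=\pr{V_a}{q\chi}$.

\begin{Lemma}\label{lower}
Let $n$ be odd, and suppose that the clusters of $Z=Z_S$ have size at most $(\frac12-\delta)n$. Then $\deg Z\leq Cn^3\,(S\cdot H^k)$, where $C$ depends only on $k$ and $\delta$.
\end{Lemma}
\begin{proof}
Put $v=S\cdot H^k$ and $\ell_i=S\cdot z_iH^{k-1}$. Then $\sum\ell_i=v$, the number $\ell_i$ depends only on the cluster of $i$, and $\ell_i+\ell_j\geq0$ for $i,j$ in different clusters. Take $a,b,c$ in the three clusters with the smallest values $\ell_a\leq\ell_b\leq\ell_c$. Let $\alpha,\alpha'$ be the sizes of the first two. Since $\ell_a\geq-\ell_b$ and $0\leq\ell_b\leq\ell_c$,
$$v\geq(\alpha'-\alpha)\ell_b+(n-\alpha-\alpha')\ell_c\geq(n-2\max(\alpha,\alpha'))\ell_c\geq2\delta n\ell_c.$$

Normalize $(p_a,p_b,p_c)=(0,1,\infty)$. This maps $S$ birationally onto a subvariety $S'\subset(\P^1)^n$. Let $H'$ be the pull-back of $\mathcal O(1,\dots,1)$ to the graph of this map. The $l$-th coordinate is a cross-ratio, given by a pencil of class $z_l+z_a+z_b+z_c$. Hence
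$$H'\cdot H^{k-1}\leq v+n(\ell_a+\ell_b+\ell_c)\leq\Bigl(1+\frac3{2\delta}\Bigr)v.$$
The Khovanskii--Teissier inequality $(H'\cdot H^{k-1})^k\geq H'^k\,(H^k)^{k-1}$ for nef classes \cite[Theorem 1.6.1, Remark 1.6.5]{La04} gives $H'^k\leq(1+\frac3{2\delta})^kv$.

Compactify $G$ to $\P^3$, with hyperplane class $h$. The action gives a birational map $\P^3\times S'\dashrightarrow Z$, whose $l$-th coordinate is defined by a pencil of class $h+x_l$. Therefore
$$(k+3)!\deg Z\leq(nh+H')^{k+3}=\binom{k+3}3n^3H'^k,$$
and the lemma follows.
\end{proof}

\begin{Corollary}\label{perturb}
Let $Z$ be as in Lemma \ref{lower}, with $n$ large in terms of $k,\delta,W$. Every centered $E$ of type $(k,r,W)$ satisfies
$$|\pr ZE|\leq C\Bigl(\max|\widehat E|+\frac Wn\|E\|\Bigr)(S\cdot H^k),$$
where $C$ depends only on $k$ and $\delta$.
\end{Corollary}
\begin{proof}
Restrict $E+E^*$ to the sets containing the cluster $A$ of $a$. Lemma \ref{upper} applies to this function and $V_a$, with $N=n-|A|$, with $r'-|A|$ in place of $r$, and with $\delta/2$ in place of $\delta$. Now use (\ref{star}) and (\ref{ZV}), average over $a$ by (\ref{degs}), and apply Lemma \ref{lower}.
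\end{proof}

\section{Positive functions}\label{pos}
A function of type $(k,r,W)$ is \emph{positive} if $\partial_KF\geq0$ for all $|K|\leq k+1$. Then $\partial_KF(I)$ decreases as $I$ grows, for $|K|\leq k$. In particular $\|F\|=\max\widehat F$. Also $\partial_lF$ is positive of type $(k-1,r,W+1)$.

If there are at least $r+k$ variables, it is enough to check positivity for $|K|=k+1$. Indeed $\partial_KF(K^c)=0$ for $|K|\leq k$, and one argues by descending induction on $|K|$.

Let $F$ be positive, and let $K$, $I$ and $L=\{l_1,\dots,l_s\}$ be disjoint, with $|K|<k$ and $|I|+s\geq r$. Telescoping gives
\begin{equation}\label{tele}
\partial_KF(I)=\sum_{i=1}^s\partial_{K+l_i}F(I+l_1+\dots+l_{i-1})\leq\sum_{l\in L}\partial_{K+l}F(I).
\end{equation}

\subsection{The leading coefficients}
The next lemma is in the spirit of the junta theorems for bounded polynomials on the cube \cite{DFKO07}. Here we need a multiplicative error.

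\begin{Lemma}\label{junta}
Given $k\geq1$, $W$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $F$ be positive of type $(k,r,W)$ on $[N]$, with $r\geq C$ and $N-r\geq C$. Then there is $X\subset[N]$, with $|X|\leq C$ and $N-|X|$ odd, such that for all $k$-sets $J,J'$:
\begin{itemize}
\item[(i)] $\widehat F(J)\leq(1+\epsilon)\widehat F(J')$ if $J\cap X=J'\cap X$;
\item[(ii)] $\widehat F(J)\leq C\widehat F(J')$ if $J\cap X\supset J'\cap X$.
\end{itemize}
\end{Lemma}
\begin{proof}
Put $w=W+k$. We may assume $\|F\|=1$. Below, ``bounded'' means bounded in terms of $k,W,\epsilon$.

\emph{Step 1.} Let $i\in J$, and let $L$ be a set of size $w$ disjoint from $J$. Choose $I$ of size $r-w$ disjoint from both. By (\ref{tele}),
\begin{equation}\label{exch}
\widehat F(J)=\partial_JF(I)\leq\partial_{J-i}F(I)\leq\sum_{l\in L}\widehat F(J-i+l).
\end{equation}
So $i$ can be replaced by an element outside any given bounded set, losing at most a factor $w$. The equality in (\ref{tele}) also shows, by descending induction on $|K|$, that
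\begin{equation}\label{bdd}
0\leq\partial_KF(I)\leq w^{k-|K|}\qquad\text{for }|K|\leq k,\ |I|\geq r-w.
\end{equation}

\emph{Step 2.} We find a bounded set $X_\emptyset$ such that $\widehat F(J)\leq(1+\epsilon)\widehat F(J')$ for all $J,J'$ disjoint from it. Let $q$ be the multilinear polynomial attached to $F$. Put $\bar\partial=\frac1N\sum_l\partial_l$ and $\theta=\bar\partial^kq$. Then
$$\widehat F(J)=\theta+\sum_{\emptyset\neq L\subset J}u_L,\qquad u_L=\prod_{i\in L}(\partial_i-\bar\partial)\,\bar\partial^{\,k-|L|}q.$$

Let $L_1,\dots,L_M$ be disjoint sets of the same size $j\geq1$. Choose independently and uniformly in $[N]$ an index $i'$ for each $i\in\bigcup L_\mu$, and indices $l_1,\dots,l_{k-j}$. Then $u_{L_\mu}$ is the expectation of
$$\xi_\mu=\prod_{i\in L_\mu}(\partial_i-\partial_{i'})\,\partial_{l_1}\cdots\partial_{l_{k-j}}q,$$
and $|\xi_\mu|\leq2^k$. With probability $1-O(M^2/N)$, all the indices $i,i',l_s$ are distinct.

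In that case, substitute $x_{i'}=1-x_i$ in $\partial_{l_1}\cdots\partial_{l_{k-j}}q$, and fix the remaining variables so that $|I|=r-w$. We get a function of degree at most $j$ in the $x_i$, $i\in\bigcup L_\mu$. It is bounded by $w^j$ by (\ref{bdd}), and its coefficient of $\prod_{i\in L_\mu}x_i$ is $\xi_\mu$. Parseval's identity gives $\sum\xi_\mu^2\leq(2w)^{2j}$. Hence
$$\sum_\mu u_{L_\mu}^2\leq(2w)^{2k}+1$$
as soon as $r$ and $N-r$ are large in terms of $M$.

Fix $\eta>0$. If $|\widehat F(J)-\theta|>\eta$, then $J$ has a non-empty subset $L$ with $|u_L|>2^{-k}\eta$. So the number of pairwise disjoint such $J$ is bounded in terms of $k,W,\eta$. Let $X_\emptyset$ be the union of a maximal disjoint family. Every $J$ disjoint from $X_\emptyset$ has $|\widehat F(J)-\theta|\leq\eta$, and by Step 1 one of them has $\widehat F(J)\geq w^{-k}$. It suffices to take $\eta$ small in terms of $\epsilon$ and $w^{-k}$.

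\emph{Step 3.} For $|K|<k$, let $X_K\subset[N]\setminus K$ be the set given by Step 2 for $\partial_KF$. For $|K|=k$, put $X_K=\emptyset$. Let $\mathcal T$ be the smallest family which contains $\emptyset$, and contains $K+i$ whenever $K\in\mathcal T$ and $i\in X_K$. Let $X$ be the union of the $X_K$ with $K\in\mathcal T$, enlarged by one element if parity requires it. This is a bounded set.

Suppose $J\cap X=J'\cap X$, and let $K$ be a maximal member of $\mathcal T$ contained in $J$. Then $J$ and $J'$ both contain $K$ and both miss $X_K$. This gives (i). Part (ii) follows from (i) and (\ref{exch}).
\end{proof}

\subsection{Positivity for the affine group}

\begin{Proposition}\label{affine}
Given $k\geq0$ and $W$ there is $N_0(k,W)\geq0$ with the following property. If $F$ is positive of type $(k,r,W)$ on $[N]$ and $N\geq4r+N_0(k,W)$, then $\pr VF\geq0$ for every $\Aff$-invariant subvariety $V\subset(\P^1)^N$ of dimension $k+2$.
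\end{Proposition}
\begin{proof}
Discarding a coordinate identically equal to $\infty$ lowers both $N$ and $r$ by one. So we may assume that $V$ meets $\mathbb A^N$ and that $r\geq1$. For every $b$,
\begin{equation}\label{pole}
\pr VF=\pr{V\cdot\{p_b=0\}}F-\pr{V\cdot\{p_b=\infty\}}F,
\end{equation}
and the first term is non-negative by (P4). If the cluster of $b$ has size at least $r$, the second term vanishes. So for any $N$,
\begin{equation}\label{big}
\pr VF\geq0\quad\text{if $V$ has a cluster of size at least $r$.}
\end{equation}

We argue by induction on $k$. Let $k=0$, and let all clusters have size less than $r$. Then $V$ is an orbit closure, and $p_b$ is an affine combination of any two coordinates from different clusters. So where $p_b=\infty$, all the finite coordinates lie in one cluster. More than $N-r\geq r$ coordinates are then infinite, and the second term of (\ref{pole}) vanishes again.

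Now let $k\geq1$ and $N_1=N_0(k-1,W+1)$. Let $\pi$ forget the $l$-th coordinate. The identity $F=F|_{x_l=1}+(x_l-1)\partial_lF$ gives
$$\pr VF=\pr{\pi_*V}{F|_{x_l=1}}+\pr{V\cdot\{p_l=\infty\}}{\partial_lF}.$$
By induction, the last term is non-negative if $N-1\geq4r+N_1$. Repeating this, we may replace $[N]$ by any subset $Y$ with $|Y|\geq4r+N_1$, replace $V$ by its projection, and restrict $F$ to the subsets of $Y$. After doing so we may assume that $V$ still has dimension $k+2$ and, by (\ref{big}), that its clusters have size less than $r$. The choice of $Y$ depends on the size of $r$.

\emph{Case 1: $r\geq r_0$,} where $r_0\geq N_1$ is large in terms of $k$ and $W$. Apply Lemma \ref{junta} with a small $\epsilon$ depending only on $k$. Choose $Y$ disjoint from $X$, with $|Y|=4r+N_1$. This is possible if $N_0$ is large. After the replacement we have $4r\leq N\leq5r$ and $\theta\leq\widehat F\leq(1+\epsilon)\theta$ for some $\theta\geq0$.

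Add a set $A$ of $N-2r+1$ coordinates equal to $\infty$, and let $Z=Z_S$ be the closure of $G\cdot V$. The number $n=2N-2r+1$ of coordinates is odd, and the clusters of $Z$ have size at most $2n/5$. For $a\in A$ we have $V_a=V$, and $H^k\chi/k!$ restricts to
$$\Phi=\frac1{k!}\Bigl(r-\frac12-|I|\Bigr)_+^k.$$
Since $|A|\geq N/2$, formulas (\ref{degs}), (\ref{ZV}) and Lemma \ref{lower} give
$$\pr V\Phi=\frac{S\cdot H^k}{k!}\geq c\,\frac{\deg V}{N^2},$$
with $c>0$ depending only on $k$.

The derivatives of order $k$ of $\Phi$ lie in $[0,1]$, and $\widehat\Phi=1$. So $E=F-\theta\Phi$ has $\max|\widehat E|\leq\epsilon\theta$ and $\|E\|\leq2\theta$. Lemma \ref{upper} with $\delta=1/5$ gives $|\pr VE|\leq\theta\pr V\Phi$, provided $\epsilon$ is small and $r_0$ is large. Hence $\pr VF\geq0$.

\emph{Case 2: $r<r_0$.} Fix an even integer
$$N'\geq\max\bigl(8kr,\ 4r+N_1,\ 4r+N_0(k-1,r+1)\bigr).$$
Call a disjoint triple $(K,I,l)$ with $|K|<k$ \emph{bad} if $r\,\partial_{K+l}F(I)<\partial_KF(I)$. By (\ref{tele}), each pair $(K,I)$ belongs to fewer than $r$ bad triples. A random set of size $N'$ therefore contains on average at most $3^{N'}rN'/(N-N')$ bad triples. If $N_0$ is large, we can choose $Y$ of size $N'$ containing none. After the replacement we have $N=N'$ and
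\begin{equation}\label{nondeg}
\partial_{J\setminus J'}F(I)\leq r^{|J'|}\partial_JF(I)\qquad\text{for }J'\subset J,\ |J|\leq k,\ I\cap J=\emptyset.
\end{equation}

Put $h=1/H=1/(N/2-|I|)$. Let $F'=Fh$ for $|I|<r$, and $F'=0$ otherwise. For $|I|<r$ and $|J|\leq k$, the Leibniz rule reads
$$\partial_JF'(I)=\sum_{J'\subset J}\partial_{J\setminus J'}F(I\cup J')\,\partial_{J'}h(I).$$
If $|J'|=j$, then $r+k\leq N/4$ gives
$$|\partial_{J'}h(I)|=\frac{j!}{\prod_{i=0}^j(N/2-|I|-i)}\leq j!\Bigl(\frac4N\Bigr)^jh(I).$$
By monotonicity and (\ref{nondeg}),
$$\partial_JF'(I)\geq h(I)\,\partial_JF(I)\Bigl(1-\sum_{j\geq1}(4kr/N)^j\Bigr)\geq0.$$
So $F'$ is positive of type $(k-1,r,r+1)$, the polynomial condition being empty.

Number the coordinates cluster by cluster. Then $i$ and $i+N/2$ always lie in different clusters. Since $F=HF'$, we get
$$\pr VF=\sum_{i=1}^{N/2}\pr{V\cdot\{p_i=p_{i+N/2}\}}{F'}.$$
Each term is non-negative by induction. Only finitely many $r$ occur in Case 2, so one value of $N_0$ works for all of them.
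\end{proof}

\subsection{Positivity for $PGL(2)$}

\begin{thm}\label{main}
Let $k\geq1$, and let $n$ be large in terms of $k$ and $W$. If $F$ is positive and centered of type $(k,r,W)$, then $\pr ZF\leq0$ for every $G$-invariant subvariety $Z\subset(\P^1)^n$ of dimension $k+3$.
\end{thm}
\begin{proof}
Suppose first that $Z$ has a cluster $A$ with $|A|\geq2n/5$. By (\ref{star}), the restriction of $F+F^*$ to the sets containing $A$ is positive of type $(k,r'-|A|,4W)$. It has $N=n-|A|$ variables, and $N-4(r'-|A|)\geq n/5-8W$. We conclude by (\ref{ZV}) and Proposition \ref{affine}.

Now suppose that all the clusters have size less than $2n/5$. Let $C_0\geq1$ be the constant of Corollary \ref{perturb} for $\delta=1/20$, and put $\epsilon=1/(k!\,C_0)$. Let $X$ and $C$ be given by Lemma \ref{junta}, and put $Y=[n]\setminus X$. For $K\subset X$ define
$$\theta_K=\begin{cases}\min\{\widehat F(J):J\cap X=K\}&\text{if }|K|\leq k,\\ \min\{\widehat F(J):J\subset K\}&\text{if }|K|>k.\end{cases}$$
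Then $\theta_{K'}\leq C\theta_K$ whenever $K\subset K'$. Let $M$ be the least even integer with $M\geq2^{|X|}C/\epsilon$, and set
$$\Phi_K=\frac{\theta_K}{k!\,M^{|K|}}\Bigl(\sum_{l\in Y}z_l+M\sum_{i\in K}z_i\Bigr)_+^k,\qquad E=F-\sum_{K\subset X}\Phi_K.$$

Let $J$ be a $k$-set and $K=J\cap X$. The function $\partial_J\Phi_{K'}$ vanishes unless $K'\supset K$. In that case it lies between $0$ and $\theta_{K'}M^{|K|-|K'|}$, and takes the latter value at $\emptyset$. The sum of these values over $K'\supset K$ lies in $[\theta_K,(1+\epsilon)\theta_K]$, and so does $\widehat F(J)$. Therefore
\begin{equation}\label{err}
|\widehat E(J)|\leq\epsilon\,\theta_{J\cap X},\qquad|\partial_JE|\leq2\,\theta_{J\cap X}.
\end{equation}

Expand $E=\sum_{K\subset X}x_KE_K$, where $x_K=\prod_{i\in K}x_i$ and $E_K=\partial_KE|_{x_X=0}$ involves only the variables in $Y$. It suffices to show that $\pr Z{\Phi_K+x_KE_K}\leq0$ for each $K$.

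Let $\pi_K$ forget the coordinates in $X\setminus K$ and repeat each coordinate in $K$ exactly $M$ times. Its target has an odd number $|Y|+M|K|$ of factors. The function $\Phi_K$ is the pull-back of $\theta_KH^k\chi/(k!M^{|K|})$. The function $x_KE_K$ is the pull-back of the function $E'$ obtained from it by replacing each $x_i$, $i\in K$, with the mean of its $M$ copies.

The function $E'$ is centered of type $(k,r'',W'')$ for some $r''$, with $W''$ bounded independently of $n$. By (\ref{err}),
$$\max|\widehat{E'}|\leq\epsilon\,\theta_KM^{-|K|},\qquad\|E'\|\leq2^{|X|+1}\theta_K.$$
For the second bound, note that a non-zero derivative of order $k$ of $E'$ is bounded by some $|\partial_{K\cup L}E|$, with $L\subset Y$ and $k-|K|\leq|L|\leq k$. The set $K\cup L$ contains a $k$-set $J$ with $\theta_{J\cap X}=\theta_K$, and each further derivative costs at most a factor $2$.

If $\pi_K$ lowers the dimension of $Z$, the pairing is zero by (P3). Otherwise $\pi_K(Z)=Z_S$ satisfies the hypotheses of Corollary \ref{perturb} with $\delta=1/20$. Using (\ref{int}), we get
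$$\frac{\pr Z{\Phi_K+x_KE_K}}{\deg(\pi_K|_Z)}\leq\frac{\theta_K}{M^{|K|}}\Bigl(-\frac2{k!}+C_0\epsilon+O(1/n)\Bigr)(S\cdot H^k).$$
The implied constant depends only on $k$ and $W$, and $C_0\epsilon=1/k!$. So the right hand side is non-positive for large $n$.
\end{proof}

\section{The cone of effective $k$-cycles of $\Sigma_m$}\label{cone}

\subsection{The even dimensional case}
Let $m=2g$, $n=2g+3$ and $1\leq k\leq g$. A toric stratum $S_{A,B}$ is given by a decomposition $[n]=A\sqcup B\sqcup K$, with $|K|=k+1$ and $|A|,|B|\leq g+1$. Let $F$ be admissible, with polynomial of degree at most $k$. Then $\partial_KF(\emptyset)=\partial_KF(A\cup B)=0$, so (P3) gives
\begin{equation}\label{toric}
-\pr{Z_{S_{A,B}}}F=\partial_KF(A)+\partial_KF(B).
\end{equation}

\begin{thm}\label{even}
If $g$ is large in terms of $k$, the toric strata generate $\Eff_k(\Sigma_{2g})$.
\end{thm}
\begin{proof}
By Lemma \ref{forms} and duality of polyhedral cones, we must show that a polynomial $q$ which is non-negative on the toric strata is non-negative on every $k$-dimensional subvariety $S$.

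The function $F=q\chi$ is centered of type $(k,g+2,1)$, and $F^*=F$. By (\ref{int}), (\ref{star}) and (\ref{toric}), we have $\partial_KF(A)=S_{A,B}\cdot q\geq0$ when $|A|,|B|\leq g+1$. For the other decompositions $[n]=A\sqcup B\sqcup K$ we have $\partial_KF(A)=0$, since on the corresponding face $F$ equals either $0$ or $q$. So $F$ is positive, and Theorem \ref{main} gives $S\cdot q=-\frac12\pr{Z_S}F\geq0$.
\end{proof}

If $|A|=g+1$, the locus where the points of $A$ coincide is a projective space $\P^g$, and $S_{A,B}$ is a linear subspace of it. Its class then depends only on $A$.

\begin{Proposition}\label{rays}
Every toric stratum spans an extremal ray of the cone generated by the toric strata. Two different toric strata span the same ray only if they share a block of size $g+1$.
\end{Proposition}
\begin{proof}
For $D\subset[n]$ and $g+1-k\leq j\leq g+1-|D|$, the function $\beta_j^k(I\setminus D)$ is admissible. By (\ref{toric}), it gives a linear form $\lambda_{D,j}$ whose value on $S_{A,B}$ is zero if $D$ meets $K$. Otherwise the value is the number of sets among $A\setminus D$, $B\setminus D$ which have size $j$. These forms are non-negative on all the toric strata.

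Write $[S_{A,B}]$, with $|A|\geq|B|$, as a positive combination of toric strata. Each form that vanishes on $S_{A,B}$ vanishes on every summand. Taking $D=\emptyset$ shows that the two blocks of each summand have sizes $|A|$ and $|B|$. Now take $j=|A|-1$.

If $|A|=g+1$, then $\lambda_{\{i\},j}(S_{A,B})>0$ exactly for $i\in A$. So every summand has the block $A$.

If $|A|\leq g$, consider the graph of the pairs $D$ with $\lambda_{D,j}(S_{A,B})>0$. It is the complete bipartite graph between $A$ and $B$, together with the complete graph on $A$ when $|B|=|A|-1$. The graph of a summand is contained in this one and has the same number of edges, so the two are equal. Since $|B|\geq2$, the graph determines $\{A,B\}$.
\end{proof}

\subsection{The odd dimensional case}

\begin{Corollary}\label{odd}
If $g$ is large in terms of $k$, the boundary strata generate $\Eff_k(\Sigma_{2g-1})$.
\end{Corollary}
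\begin{proof}
Forgetting a point gives a surjective morphism $\Sigma_{2g}\to\Sigma_{2g-1}$. Every $k$-dimensional subvariety of the target is the image of one in the source. The push-forward of a $k$-dimensional stratum is a stratum or zero. Now apply Theorem \ref{even}.
\end{proof}

Theorem \ref{even}, Proposition \ref{rays} and Corollary \ref{odd} prove Theorem \ref{A}. In the formula for the number of rays, the first term counts the sets $A$ of size $g+1$, and the second counts the remaining toric strata.

\section{Cycles of large dimension}\label{neg}
Call a $G$-invariant subvariety $Z_0\subset(\P^1)^\rho$ \emph{exotic} if $[Z_0]$ is not a non-negative combination of the classes of diagonals of the same dimension. Invariant subvarieties of dimension at most two are diagonals, so an exotic one has dimension at least three.

\subsection{Exotic subvarieties}

\begin{Lemma}\label{exist}
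Exotic subvarieties exist in every characteristic. In positive characteristic there is one of codimension two.
\end{Lemma}
\begin{proof}
It suffices to find an effective $G$-invariant cycle outside the cone of the diagonals, since one of its components is then exotic.

In characteristic $p>0$, let $s\geq3$ be a power of $p$, and put $\rho=3s-2$. The products $f_1f_2^s$ of binary forms with $\deg f_1=s-2$ and $\deg f_2=2$ span an invariant subspace of the forms of degree $\rho$. This subspace is defined by the vanishing of the coefficients of index $s-1$ and $2s-1$. Its inverse image $Z$ under the finite map $(\P^1)^\rho\to\P^\rho$ has codimension two, and $[Z]=(s-1-|I|)(2s-1-|I|)$. Hence
$$\pr Z{(-1)^{|I|}}=\sum_I[Z](I)=2^{\rho-2}(\rho-s^2)<0.$$
On the other hand, $\pr{\Delta_P}{(-1)^{|I|}}=\prod_i(1-(-1)^{|P_i|})\geq0$ for every $P$.

In characteristic zero we use two results.
\begin{itemize}
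\item[-] For $\rho$ large, there is a curve in $\cM_{0,\rho}$ whose numerical class is not a non-negative combination of F-curves \cite[Theorem 1.1, Corollary 1.2]{Al26a}.
\item[-] There is a flat family of $G$-invariant subschemes of $(\P^1)^\rho$ over $\cM_{0,\rho}$. Its fiber over a stable curve is the reduced union of the orbit closures of the configurations obtained by retracting the curve onto its components \cite{Ka93}, \cite[Theorem 1.1]{GG11}.
\end{itemize}
Pull-back to this family followed by push-forward gives a linear map $\gamma\mapsto[Z_\gamma]$ on $A_1(\cM_{0,\rho})$. It takes curves to effective invariant $4$-cycles, and the F-curve of a partition $P$ to $\Delta_P$.

Let $D_I$ be a boundary divisor, and let $1_I$ be the indicator function of the vertex $I$. By (P3), the equality $\pr{Z_\gamma}{1_I}=D_I\cdot\gamma$ holds for F-curves: both sides are $1$ if $I$ is a union of two blocks, $-1$ if it is a union of one or three blocks, and $0$ otherwise. The F-curves span $A_1$ and the $D_I$ span the Picard group \cite{Ke92}. So $[Z_\gamma]$ determines the numerical class of $\gamma$, and Alexeev's curve gives the required cycle.
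\end{proof}

\begin{Remark}
For $p=3$ we may take $\rho=7$. The unstable locus in $(\P^1)^7$ has dimension four, so $A_2(\Sigma_4)=A_5^G((\P^1)^7)$. Thus in characteristic three the strata already fail to generate $\Eff_2(\Sigma_4)$.
\end{Remark}

\subsection{From exotic subvarieties to $\Sigma_m$}
When $k<m/2$, the unstable locus imposes relations on equivariant classes. The next result shows that an exotic class survives these relations down to $k$ of order $\sqrt m$.

\begin{thm}\label{transfer}
Suppose that $(\P^1)^\rho$ contains an exotic subvariety $Z_0$ of codimension $c$. If $\sqrt{2n}+6\rho\leq k\leq m-c$, then the boundary strata do not generate $\Eff_k(\Sigma_m)$.
\end{thm}
\begin{proof}
Put $R=[\rho]$, $e=k+3-\rho+c$ and $b=\lceil\sqrt{n/2}\rceil+\rho$. Then
$$\sqrt{2n}+2\leq e\leq n-\rho,\qquad 2b+3\rho\leq k.$$
Write $[a]_y=1+y+\dots+y^{a-1}$.

We split $[n]\setminus R$ into $e$ non-empty sets $B_1,\dots,B_e$ as follows. If $e$ is even, take one singleton. Then take one set of size $1$ or $2$, so as to leave an even number of elements. Divide these as evenly as possible among the remaining sets, with the sizes occurring in equal pairs. Then $|B_i|\leq b$, and $\prod_i[|B_i|]_y$ equals $Q^2$ or $(1+y)Q^2$ for a palindromic polynomial $Q$.

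Define $S$ by $Z_S=Z_0\times\Delta_{\{B_1,\dots,B_e\}}$. It has dimension $k$. Suppose that $[S]$ is a positive combination of strata. We first restrict the partitions $P$ that can occur, and then reach a contradiction.

\emph{Step 1.} Let $j_0=\max(0,\lfloor n/2\rfloor-k-1)$. For $|D|\leq b$, the function $\gamma_D(I)=\beta^{k+1}_{j_0}(I\setminus D)$ is admissible. Put $a_i=|P_i\setminus D|$. By (P3), $\pr{\Delta_P}{\gamma_D}$ is the coefficient of $y^{j_0}$ in
$$(1-y)\prod_{i=1}^{k+3}[a_i]_y.$$
It is zero if some block of $P$ is contained in $D$. Assume that no block is. If $j_0=0$, the coefficient is $1$.

If $j_0>0$, put $\sigma=\sum(a_i-1)=n-|D|-k-3$. We have $2j_0\leq\sigma$, because $|D|<k$. So the coefficient is the multiplicity of $\mathrm{Sym}^{\sigma-2j_0}\mathbb C^2$ in the $SL_2(\mathbb C)$-module $\bigotimes\mathrm{Sym}^{a_i-1}\mathbb C^2$. It is non-negative. By the Clebsch--Gordan rule it vanishes only if $j_0>\sigma-(\max a_i-1)$, which forces $\max a_i\geq n/2-b$.

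Now take for $D$ either some $B_i$ or a subset of $R$ of size $c+1$. Forgetting $D$ lowers the dimension of $Z_S$, so $\pr{Z_S}{\gamma_D}=0$. Hence $\gamma_D$ vanishes on every stratum in the combination. So each partition $P$ that occurs either has a block of size at least $n/2-b$, or has a block inside each such $D$.

In the second case at least $\rho-c$ blocks lie inside $R$. Otherwise, deleting one element from each of them would leave at least $c+1$ elements of $R$ containing no block. Together with one block inside each $B_i$, this accounts for all $k+3$ blocks. Therefore $P=P_0\cup\{B_1,\dots,B_e\}$, where $P_0$ is a partition of $R$ into $\rho-c$ blocks.

\emph{Step 2.} The polynomial $f=(1-y)^{c+1}\prod_i[|B_i|]_y$ has degree $n-k-2$. It can be written $f=Q^2h$ with $\deg h\leq c+2\leq\rho$. As $Qh$ is palindromic up to sign, the middle coefficient of $fh=(Qh)^2$ is plus or minus a non-zero sum of squares. So $f$ has a non-zero coefficient $f_j$ with $|j-(n-k-2)/2|\leq\rho/2$.

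Since $Z_0$ is exotic, there is a function $F_0$ on the subsets of $R$ such that $\pr{Z_0}{F_0}<0$ and $\pr{\Delta_{P_0}}{F_0}\geq0$ for all $P_0$ as above. Put
$$F(I)=f_j^{-1}\,F_0(I\cap R)\,\beta_j^{k+1-\rho}(I\setminus R).$$
Because $2b+3\rho\leq k$, this function vanishes for $|I|\geq n/2-b$, and agrees with a polynomial of degree at most $k+1$ for $|I|\leq n/2+b$. So it is admissible. By the argument of Lemma \ref{forms}, it also pairs to zero with every stratum having a block of size at least $n/2-b$.

Finally, $f=\prod_i(1-y^{|B_i|})/(1-y)^{k+2-\rho}$. So every invariant cycle $Z'$ on $(\P^1)^\rho$ satisfies
$$\pr{Z'\times\Delta_{\{B_1,\dots,B_e\}}}F=\pr{Z'}{F_0}.$$
By Step 1, the linear form defined by $F$ is non-negative on every stratum in the combination. It is negative on $S$, a contradiction.
\end{proof}

Theorem \ref{B} follows from Lemma \ref{exist} and Theorem \ref{transfer}.

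\end{document}
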